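\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}

\title{On the torsion of the universal ordinary distribution:\\
a short proof of a theorem of Belliard and Oukhaba}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

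\begin{abstract}
Over an imaginary quadratic field, Belliard and Oukhaba computed the torsion
of a ray class group ring modulo the sums of the inertia groups. We obtain
their theorem by dimension shifting for the group of roots of unity. We also
shorten the passage to the universal ordinary distribution, and we extend
their bound on its torsion to all levels.
\end{abstract}

\section{Introduction}

By a theorem of Kubert \cite{Ku1}, the universal ordinary distribution of
$\Q$ is a free abelian group. Over a general number field $K$, Yin \cite{Y}
proved that a prime can divide the order of the torsion of the level group
$\cA_\fm$ only if it divides the order of the ray class group. Belliard and
Oukhaba \cite{BO} bounded this torsion in terms of certain quotients $R_\fn$
of group rings. Their main theorem \cite[Th\'eor\`eme 4.2]{BO} concerns an
imaginary quadratic field with $w$ roots of unity and an ideal $\fn$ prime to
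$w$. It says that the torsion of $R_\fn$ is $\Z/w\Z$ if the number of primes
dividing $\fn$ is odd and at least $3$, and is zero otherwise.

Their proof, the only one known to us, treats each prime $\ell\mid w$
separately. It decomposes $R_\fn\otimes\Z_\ell$ by characters, chooses
generators of a Sylow subgroup adapted to the inertia groups, and computes
the higher cohomology of a family of subgroups by induction and inflation.
The proof in Section~\ref{mainproof} needs none of these steps. The Galois
group in question is $(\OK/\fn)^\times$ modulo the roots of unity, and we
divide by the roots of unity last instead of first. Before that division the
module is a tensor product with one factor for each prime. Each factor
exchanges the two Tate groups of the group of roots of unity, and this
accounts for the parity. The argument can be read directly after
Section~\ref{setting}. It works under a weaker hypothesis, so the resulting
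bound for $\cA_\fm$ holds even if $\fm$ is not prime to $w$.

We also prove the control theorem and the existence of torsion, so that no
result of \cite{BO} is assumed. The presentation in Section~\ref{universal},
the filtration in Section~\ref{control}, and the torsion element and parity
test in Section~\ref{examples} come from \cite{BO}. That paper also uses
tensor products for inertia groups that form a direct product, a setting
studied further by Ouyang \cite{O}. Dimension shifting is a textbook device
\cite{AW}, and the description of torsion as a Tate group is familiar from
the sign cohomology of distributions \cite{Ku2,A}.

\section{General setting}\label{setting}

Let $K$ be a number field with ring of integers $\OK$. For a nonzero integral
ideal $\fn$ and a maximal ideal $\fp$ we write:
\begin{list}{}{}
\item $K_\fn:=$ the ray class field modulo $\fn$ and all the real places;
\item $H:=K_{(1)}$ and $h:=[H:K]$;
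\item $G_\fn:=\Gal(K_\fn/K)$ and $\Gamma_\fn:=\Gal(K_\fn/H)$;
\item $T_\fp(\fn):=$ the inertia group of $\fp$ in $G_\fn$, a subgroup of
$\Gamma_\fn$;
\item $\lambda_\fp:=$ the Frobenius of $\fp$ in $G_\fn$, when $\fp\nmid\fn$;
\item $|\fn|:=$ the number of primes dividing $\fn$.
\end{list}
The notation $\fu\parallel\fn$ means that $\fu$ divides $\fn$ and is prime to
$\fn/\fu$. The torsion subgroup of an abelian group $M$ is $\Tor(M)$, and
$s(X)$ is the sum of the elements of a finite group $X$ in a group ring. The
quotients to be studied are
\[
R_\fn:=\Z[\Gamma_\fn]\big/\bigl(s(T_\fp(\fn)):\fp\mid\fn\bigr),\qquad
Q_\fn:=\Z[G_\fn]\big/\bigl(s(T_\fp(\fn)):\fp\mid\fn\bigr).
\]
Splitting $G_\fn$ into cosets of $\Gamma_\fn$ shows that
$Q_\fn\simeq R_\fn^{\,h}$ as abelian groups.

We use two standard facts of class field theory \cite[Chapter VI]{N}.
\begin{itemize}
\item[(C1)] If $\fu\parallel\fn$, then $\Gal(K_\fn/K_\fu)$ is generated by
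the $T_\fp(\fn)$ with $\fp\mid\fn/\fu$.
\item[(C2)] If $K$ is imaginary quadratic, then $\Gamma_\fn$ is isomorphic to
the quotient of
$(\OK/\fn)^\times=\prod_{\fp^e\parallel\fn}(\OK/\fp^e)^\times$ by the image
of the roots of unity of $K$. Under this isomorphism $T_\fp(\fn)$ is the
image of the factor $(\OK/\fp^e)^\times$.
\end{itemize}

\section{The universal ordinary distribution of $K$}\label{universal}

Put $\Delta:=\bigoplus_\fn\Z[G_\fn]$. For $\sigma\in G_\fn$ and $e\geq1$, let
\[
S(\fn,\fp^e,\sigma):=
\begin{cases}
\sigma-\sum_\tau\tau&\text{if }\fp\mid\fn,\\[2pt]
(1-\lambda_\fp^{-1})\sigma-\sum_\tau\tau&\text{if }\fp\nmid\fn,
\end{cases}
\]
where $\tau$ runs over the extensions of $\sigma$ to $K_{\fn\fp^e}$. These
elements generate a subgroup $U$, and each is a sum of such elements with
$e=1$. The universal ordinary distribution is $\cA:=\Delta/U$. Its level
group $\cA_\fm$ is the image of $\bigoplus_{\fn\mid\fm}\Z[G_\fn]$ in $\cA$.

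This agrees with the definition in \cite{BO} by the monoids $\Psi_\fu$ of
Deligne and Ribet \cite{DR}. Indeed, write $\fa\fu^{-1}=\fa'\fn^{-1}$ in
lowest terms and attach to $\fa$ the Artin symbol of $\fa'$ in $G_\fn$. This
identifies $\Psi_\fu$ with $\bigsqcup_{\fn\mid\fu}G_\fn$. The projection
$\Psi_{\fu\fp}\to\Psi_\fu$ multiplies the fraction by $\fp$. Its fibre over
$\sigma\in G_\fn$ therefore consists of the extensions of $\sigma$ to
$K_{\fn\fp}$, together with $\lambda_\fp^{-1}\sigma$ if $\fp\nmid\fn$. So the
distribution relations are the $S(\fn,\fp,\sigma)$.

Let $\chi$ be a continuous complex character of $\Gal(K^{\rm ab}/K)$. Let
$\chi(\fp)$ be its value at the Frobenius of $\fp$ if $\chi$ is unramified at
$\fp$, and $0$ otherwise. Define a homomorphism $f_\chi\colon\Delta\to\C$ by
\[
f_\chi(\sigma):=\frac{\chi(\sigma)}{\#G_\fn}
\prod_{\fp\mid\fn}\bigl(1-\overline{\chi(\fp)}\bigr)
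\qquad(\sigma\in G_\fn)
\]
if $\chi$ factors through $G_\fn$, and by $f_\chi(\sigma):=0$ if it does not.
Note that $f_\chi(gx)=\chi(g)f_\chi(x)$ for $g\in\Gal(K^{\rm ab}/K)$. These
maps are the character components of the Iwasawa distribution; see
Remark~\ref{iwasawa}.

\begin{lemma}\label{fchi}
The map $f_\chi$ vanishes on $U$.
\end{lemma}

\begin{proof}
Consider $S(\fn,\fp,\sigma)$. Suppose that $\chi$ factors through $G_\fn$.
There are $\#G_{\fn\fp}/\#G_\fn$ extensions $\tau$, all with
$\chi(\tau)=\chi(\sigma)$. Hence $\sum_\tau f_\chi(\tau)$ is $f_\chi(\sigma)$
if $\fp\mid\fn$ and $(1-\overline{\chi(\fp)})f_\chi(\sigma)$ if
$\fp\nmid\fn$, as required. If $\chi$ does not factor through $G_\fn$, then
$f_\chi$ vanishes on $G_\fn$. Moreover $\sum_\tau f_\chi(\tau)=0$, either term
by term or because $\chi$ is nontrivial on $\Gal(K_{\fn\fp}/K_\fn)$.
\end{proof}

\section{On the torsion of $\cA_\fm$}\label{control}

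Fix $\fm$ and list the set $\Sigma:=\{\fn:\fn\parallel\fm\}$ as
$\fn_1,\fn_2,\ldots$, each ideal coming after its proper divisors. For an
initial segment $I=\{\fn_1,\ldots,\fn_k\}$, define the $G_\fm$-module
\[
B(I):=\bigoplus_{\fn\in I}\Z[G_\fn]\Big/
\bigl\langle S(\fn/\fp^e,\fp^e,\sigma):
\fn\in I,\ \fp^e\parallel\fn,\ \sigma\in G_{\fn/\fp^e}\bigr\rangle .
\]
It maps naturally to $\cA_\fm$, so each $f_\chi$ is defined on it. Let
$z_\fn$ be the exponent of $\Tor(Q_\fn)$.

\begin{theorem}\label{ctrl}
\begin{enumerate}
\item[(i)] The order of $\Tor(B(I))$ divides $\prod_{\fn\in I}\#\Tor(Q_\fn)$,
and its exponent divides $\prod_{\fn\in I}z_\fn$.
\item[(ii)] $\Tor(B(I))$ is the common kernel of the $f_\chi$, where $\chi$
runs over the characters of $G_\fm$.
\item[(iii)] $\Tor(B(\Sigma))$ maps onto $\Tor(\cA_\fm)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M_j$ be the image of $\bigoplus_{i\leq j}\Z[G_{\fn_i}]$ in $B(I)$, with
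$M_0=0$. By (C1), the relations put the sum of each coset of $T_\fp(\fn_j)$,
$\fp\mid\fn_j$, in $M_{j-1}$. This gives surjections
\[
\pi_j\colon Q_{\fn_j}\longrightarrow M_j/M_{j-1}.
\]

For $\fn\in\Sigma$, let $X_\fn$ be the set of characters of $G_\fm$ whose
ramified finite primes are exactly the primes dividing $\fn$. These sets are
disjoint. By (C1), $X_\fn$ consists of the characters of $G_\fn$ that vanish
on $s(T_\fp(\fn))$ for all $\fp\mid\fn$. Hence $\rank Q_\fn=\#X_\fn$.

If $\fn\in I$ and $\chi\in X_\fn$, then $f_\chi$ is nonzero on $B(I)$, since
its value at the identity of $G_\fn$ is $1/\#G_\fn$. These $f_\chi$ are
eigenvectors for distinct characters of $G_\fm$, so they are linearly
independent in $\operatorname{Hom}(B(I),\C)$. Thus
\[
\sum_{\fn\in I}\#X_\fn\leq\rank B(I)=\sum_{j=1}^k\rank(M_j/M_{j-1})
\leq\sum_{\fn\in I}\rank Q_\fn=\sum_{\fn\in I}\#X_\fn ,
\]
and both inequalities are equalities. The first says that the $f_\chi$ span
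$\operatorname{Hom}(B(I),\C)$, which proves (ii). The second says that every
$\pi_j$ has finite kernel. A surjection with finite kernel maps torsion onto
torsion. So $\Tor(M_j)/\Tor(M_{j-1})$, which embeds in $\Tor(M_j/M_{j-1})$,
is a subquotient of $\Tor(Q_{\fn_j})$. This proves (i).

Finally, the relations with $\fp\mid\fn$ express any $\sigma\in G_\fn$,
$\fn\mid\fm$, as a sum of elements whose level lies in $\Sigma$. Hence
$B(\Sigma)\to\cA_\fm$ is onto. Its kernel is finite by (ii) and
Lemma~\ref{fchi}, and (iii) follows.
\end{proof}

\begin{remark}\label{iwasawa}
The Iwasawa distribution $\mathcal F\colon B(I)\to\Q[G_\fm]$ sends
$\sigma\in G_\fn$ to
$\tilde\sigma\,s(\Gal(K_\fm/K_\fn))\prod_{\fp\mid\fn}(1-\fp^*)$. Here
$\tilde\sigma$ extends $\sigma$, and $\fp^*$ is the average of the inverse
Frobenius elements of $\fp$. We have $\chi\circ\mathcal F=\#G_\fm\cdot
f_\chi$ for every character $\chi$ of $G_\fm$. Therefore $\ker\mathcal F$ is
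finite and is killed by $\prod_{\fn\in I}z_\fn$. This is the form in which
the result appears in \cite[Th\'eor\`eme 3.1]{BO}.
\end{remark}

\section{Imaginary quadratic fields}

Let $K$ now be imaginary quadratic. Let $\mu=\langle\zeta\rangle$ be its
group of roots of unity, and put $w:=\#\mu$.

\subsection{Statement of the results}

Consider the following condition on an ideal $\fn$:
\begin{equation}\label{star}
\mu\to(\OK/\fp^e)^\times\text{ is injective whenever }
\fp^e\parallel\fn,\ e\geq1. \tag{$*$}
\end{equation}
For $\xi\in\mu\setminus\{1\}$, the number $1-\xi$ divides $w$. So
\eqref{star} holds if $\fn$ is prime to $w$, which is the case treated in
\cite[Th\'eor\`eme 4.2]{BO}. It also holds for a sufficiently high power of
any ideal.

\begin{theorem}\label{main}
If $\fn$ satisfies \eqref{star}, then
\[
\Tor(R_\fn)\simeq
\begin{cases}
\Z/w\Z&\text{if $|\fn|$ is odd and $|\fn|\geq3$},\\
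0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{corollary}\label{bound}
For every $\fm\neq(1)$, the order of $\Tor(\cA_\fm)$ divides $w^{ah}$, where
$a=2^{|\fm|-1}-|\fm|$. In particular, $\cA$ has no $\ell$-torsion for primes
$\ell\nmid w$.
\end{corollary}

\begin{proof}[Proof of the corollary]
Replacing $\fm$ by a power enlarges $\cA_\fm$ and does not change $a$. So we
may assume that $\fm$, and hence every $\fn\in\Sigma$, satisfies
\eqref{star}. Exactly $a$ members $\fn$ of $\Sigma$ have $|\fn|$ odd and at
least $3$. Since $Q_\fn\simeq R_\fn^{\,h}$, Theorems~\ref{ctrl}
and~\ref{main} give the bound.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

For a finite abelian group $A$, the ideal of $\Z[A]$ generated by $s(A)$ is
$\Z s(A)$. The quotient
\[
J(A):=\Z[A]/\Z s(A)
\]
is a free abelian group, with basis $A\setminus\{1\}$. Put $r:=|\fn|$. If
$r=0$ then $R_\fn=\Z$, and if $r=1$ then $R_\fn=J(\Gamma_\fn)$. Neither has
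torsion, so assume $r\geq2$. Write
\[
D:=\zeta-1,\qquad N:=1+\zeta+\cdots+\zeta^{w-1}
\qquad\text{in }\Z[\mu].
\]

\medskip\noindent{\bf Step 1: a tensor product.}
Let $\fn=\fp_1^{e_1}\cdots\fp_r^{e_r}$ and
$A_i:=(\OK/\fp_i^{e_i})^\times$. By (C2),
$\Gamma_\fn=(A_1\times\cdots\times A_r)/\mu$. By \eqref{star}, an element of
$\mu\setminus\{1\}$ has no trivial coordinate. As $r\geq2$, it lies in none
of the factors $A_i$. So $A_i$ maps bijectively onto $T_{\fp_i}(\fn)$, and
\[
R_\fn=\Z[A_1\times\cdots\times A_r]\big/\bigl(s(A_1),\ldots,s(A_r),D\bigr).
\]
Put $L_0:=\Z$ and $L_i:=J(A_1)\otimes_\Z\cdots\otimes_\Z J(A_i)$. These are
free abelian groups, and $\mu$ acts on them diagonally (trivially on $L_0$).
Dividing first by the $s(A_i)$ and then by $D$, we get
\[
R_\fn=L_r/DL_r.
\]

\medskip\noindent{\bf Step 2: the torsion.}
For a $\Z[\mu]$-module $M$, consider the two Tate groups
\[
H^+(M):=\ker(D|_M)/NM,\qquad H^-(M):=\ker(N|_M)/DM.
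\]
Let $x\in L_r$. If $kx\in DL_r$ for some $k\geq1$, then $kNx=0$, and so
$Nx=0$. Conversely, if $Nx=0$, then $wx=(w-N)x\in DL_r$. Hence
\[
\Tor(R_\fn)=H^-(L_r).
\]

\medskip\noindent{\bf Step 3: each prime exchanges $H^+$ and $H^-$.}
Tensoring $0\to\Z\to\Z[A_i]\to J(A_i)\to0$ with the free abelian group
$L_{i-1}$ gives an exact sequence of $\Z[\mu]$-modules
\begin{equation}\label{shift}
0\longrightarrow L_{i-1}\longrightarrow L_{i-1}\otimes_\Z\Z[A_i]
\longrightarrow L_i\longrightarrow0.
\end{equation}
The middle term is $\bigoplus_{\alpha\in A_i}L_{i-1}\otimes\alpha$, and by
\eqref{star} the group $\mu$ permutes these summands freely. It is therefore
a free $\Z[\mu]$-module, and its groups $H^\pm$ vanish. Now $H^\pm(M)$ are the
homology groups of the complex
\[
\cdots\xrightarrow{\ N\ }M\xrightarrow{\ D\ }M\xrightarrow{\ N\ }M
\xrightarrow{\ D\ }\cdots,
\]
so the long exact sequence attached to \eqref{shift} gives
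$H^\pm(L_i)\simeq H^\mp(L_{i-1})$. Applying this $r$ times, we find
\[
\Tor(R_\fn)=H^-(L_r)\simeq
\begin{cases}
H^-(\Z)=0&\text{if $r$ is even},\\
H^+(\Z)=\Z/w\Z&\text{if $r$ is odd}.
\end{cases}
\]
This proves the theorem.\qed

\begin{remark}
Steps 1 and 2 apply to any number field. Take $A_i:=T_{\fp_i}(\fn)$, and let
$E_\fn$ be the kernel of the product map $\prod A_i\to\Gamma_\fn$, which is
onto by (C1). Then $R_\fn=L_r/\sum_{\varepsilon\in E_\fn}(\varepsilon-1)L_r$,
and Step 2 with $N=s(E_\fn)$ shows that $z_\fn$ divides $\#E_\fn$.

For $\fn\in\Sigma$, restriction maps $E_\fm$ onto $E_\fn$. Indeed, lift the
components of an element of $E_\fn$ to the inertia groups in $G_\fm$. By
(C1), their product can be cancelled by components at the primes dividing
$\fm/\fn$. Theorem~\ref{ctrl} now shows that $\cA_\fm$ has no $\ell$-torsion
when $\ell\nmid\#E_\fm$. This recovers \cite[Proposition 3.5]{BO}. It also
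recovers the absence of torsion for $K=\Q$, where $E_\fm=1$.
\end{remark}

\section{Examples with $\Tor(\cA_\fm)\neq0$}\label{examples}

We finish with the examples of \cite[Proposition 5.1]{BO}. The computation
can be made directly with the relations, without the Iwasawa distribution.
The ideal $\fm$ below is squarefree, so $B(\Sigma)$ is the group denoted
$\Delta_\fm/U(\fm)$ in \cite{BO}.

\begin{proposition}
Let $K$ be imaginary quadratic with $w=2$. Let $\fm=\fp_1\fp_2\fp_3$ be a
product of three distinct principal primes whose norms $q_1,q_2,q_3$ are
congruent to $3$ modulo $4$. Then $\Tor(B(\Sigma))\simeq(\Z/2\Z)^h$ and
$\Tor(\cA_\fm)\neq0$.
\end{proposition}

For instance, one may take $K=\Q(\sqrt{-7})$ and the primes generated by
$\sqrt{-7}$, $2+\sqrt{-7}$ and $4+\sqrt{-7}$, of norms $7$, $11$ and $23$.

\begin{proof}
We compute in $B(\Sigma)$. Let $\fp\mid\fn\mid\fm$. Since $\fp$ is principal,
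$\lambda_\fp\in\Gamma_{\fn/\fp}$. Summing the relations
$S(\fn/\fp,\fp,\sigma)$ over $\sigma\in\Gamma_{\fn/\fp}$ therefore gives
\begin{equation}\label{zero}
s(\Gamma_\fn)=0.
\end{equation}
Let $\Gamma'_\fn$ be the largest subgroup of odd order in $\Gamma_\fn$, and
put $x:=s(\Gamma'_\fm)$ and $x_i:=s(\Gamma'_{\fm/\fp_i})$. By (C2), the Sylow
$2$-subgroup of $\Gamma_\fm$ is $\{1,\tau_1,\tau_2,\tau_3\}$ with
$\tau_i\in T_{\fp_i}(\fm)$, and that of $\Gamma_{\fm/\fp_i}$ has order $2$.
So \eqref{zero} shows that $\lambda_{\fp_i}^{-1}x_i=\pm x_i$. Summing
$S(\fm/\fp_i,\fp_i,\sigma)$ over $\sigma\in\Gamma'_{\fm/\fp_i}$, we obtain
\[
(1+\tau_i)x=(1-\lambda_{\fp_i}^{-1})x_i=2c_ix_i,\qquad c_i\in\{0,1\}.
\]
The sum of the three left-hand sides is $2x+s(\Gamma_\fm)=2x$. Hence
$t:=x-\sum_ic_ix_i$ satisfies $2t=0$.

For a coset $C$ of $\Gamma_\fm$ in $G_\fm$, let $\nu_C$ be the sum modulo $2$
of the coefficients of the elements of $C$. It is well defined on
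$B(\Sigma)$, because each $T_{\fp_i}(\fm)$ is a subgroup of $\Gamma_\fm$ of
even order. For $g\in G_\fm$, we have $\nu_C(gt)=1$ if and only if $g\in C$.
So the translates of $t$ by $h$ coset representatives generate a group
$(\Z/2\Z)^h$. By Theorems~\ref{ctrl}(i) and~\ref{main}, this is all of
$\Tor(B(\Sigma))$.

To see that $t$ is nonzero in $\cA$, let $\nu\colon\Delta\to\Z/2\Z$ add the
coefficients at all levels whose prime divisors are exactly
$\fp_1,\fp_2,\fp_3$. Consider a relation $S(\fn,\fp,\sigma)$, and use (C2) to
count the extensions of $\sigma$. If $\fp\mid\fn$, then either $\nu$ counts
no term, or $\fp=\fp_i$ and it counts $1+q_i$ terms. If $\fp\nmid\fn$, then
$(1-\lambda_\fp^{-1})\sigma$ contributes $0$. In that case either no
extension is counted, or $\fp=\fp_i$ and $q_i-1$ extensions are counted. Thus
$\nu(U)=0$, whereas $\nu(t)=1$ because $\#\Gamma'_\fm$ is odd.
\end{proof}

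\end{document}
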